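\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ve}{\bm e}
\newcommand{\vk}{\bm k}
\newcommand{\vp}{\bm p}
\newcommand{\vs}{\bm\sigma}
\newcommand{\vX}{\bm X}
\newcommand{\vS}{\bm S}
\newcommand{\vP}{\bm P}
\newcommand{\vz}{\hat{\bm z}}

\begin{document}

\title{Spin of the quark pair created in string breaking
and spin effects in high energy fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin effects in string fragmentation depend on the spin state of the quark
pairs created when the string breaks. This state has so far been postulated and
fitted. We calculate it in the effective theory of the confining string, for
created quarks whose mass $m$ and the string tension $\kappa$ satisfy
$m^2\gg\kappa$. Thomas precession during the tunnelling gives each new end a
spin-dependent transverse momentum of size $\kappa/2m$, whatever the
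fluctuations of the string. A quark that emerges with transverse momentum $p$
has polarization $\tanh(\pi p/m)$. This derives the Lund spin--momentum
correlation, fixes the parameter that controls it in the string+$^3P_0$ model,
and explains why the Schwinger mechanism gives no such correlation. With the
usual rules for forming hadrons we obtain the transverse $\Lambda$ polarization
and the mean Collins shift at every rank, with no fitted spin parameter. For
light quarks the results are an extrapolation.
\end{abstract}

\section{Introduction}

Spin observables in jets test features of hadronization that momentum spectra
do not reach. Liang's review \cite{Liang} treats two kinds: the transfer of
polarization from the fragmenting quark $q_0$ to a hadron, and the azimuthal
asymmetry \cite{Collins} produced by a transversely polarized $q_0$. Both
depend on the spins of the pairs created during fragmentation, which are not
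calculated there. Directly produced hyperons without $q_0$ are taken to be
unpolarized. The created antiquark is given a polarization
$P(\bar q)=-\alpha P(q_0)$, with $\alpha\approx0.5$ fitted to the spin alignment
of vector mesons \cite{XLL}. The azimuthal asymmetry is inferred qualitatively
from the Lund argument \cite{AGI} that the spins of a pair compensate its
orbital angular momentum.

The Lund argument has since grown into the string+$^3P_0$ model
\cite{ACY,KAM,KA}, which describes a wide range of data. It assigns to each
break the matrix $\mu+\sigma_z\,\vs\cdot\vk$, where $\vk$ is the transverse
momentum of the created quark. In the latest analysis \cite{Tune} the $^3P_0$
state remains an assumption, and the complex mass $\mu$ is a fitted,
flavor-independent constant. Artru and Czy\.zewski \cite{AC} tried to derive the
correlation from the Dirac equation in a longitudinal field. They found that it
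vanishes, and left open whether it exists for a string.

We show that it exists and calculate its size. Let $\ve$ be the direction in
which the string pulls the created quark. Let $W(\vk)$ be the transverse
momentum distribution for spinless quarks of the string piece that ends on this
quark. To first order in $\epsilon=\sqrt\kappa/m$, the quark and the antiquark
both have the polarization
\begin{equation}
\vP(\vk)=\frac{\kappa}{2m}\,\ve\times\nabla_{\vk}\ln W(\vk).
\label{main}
\end{equation}
We also extend this result to transverse momenta of order $m$.

Several ingredients are known. DeGrand and Miettinen \cite{DM} proposed Thomas
precession as a source of hyperon polarization in a recombination model. That
the spin at the end of a string undergoes pure Thomas precession is due to
Buchm\"uller \cite{Buch}; see also \cite{AOS,EFT}. String breaking with spinless
ends is treated in \cite{MV,CM}. To our knowledge, the spin state produced by the
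break has not been derived before.

\section{Spin state of the pair created in string breaking}

We consider a long straight string that breaks by creating a $q\bar q$ pair, and
ask two questions. (1) In which spin state does the pair appear? (2) How is this
state correlated with the transverse momenta of the two pieces?

The Euclidean action is $\kappa$ times the area of the worldsheet plus $m$ times
the length of its boundary. The break is described by a circular hole of radius
\cite{MV,CM}
\[
R=1/a,\qquad a=\kappa/m ,
\]
where $a$ is the proper acceleration of the new ends. We take axis 3 along $\ve$
and write $\vX$ for the transverse coordinates. In the amplitude the quark line
follows
\begin{equation}
x_4=R\sin\phi,\qquad x_3=R\cos\phi .
\label{circle}
\end{equation}
It comes in along the real-time antiquark branch $\phi=-\pi-i\eta$, runs through
the half circle $-\pi\le\phi\le0$, and leaves along the quark branch
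$\phi=i\eta$, with $\eta\ge0$.

In units of $R$, the action is $\epsilon^{-2}$ times a functional without
parameters. Fluctuations of the shape are therefore of relative size $\epsilon$.
All error estimates below refer to this semiclassical expansion. They hold at
proper times of order $R$ after the break, up to logarithms of the string length.

\subsection{Thomas precession as a tool to follow the spin through the break}

In its rest frame, the spin of a heavy quark couples to the gluon field through
the chromomagnetic operator, with a coefficient of order $1/m$. At the end of a
straight string the mean chromomagnetic field vanishes, since no axial vector is
invariant under rotations about the string and reflections in planes containing
it. Thus the spin is Fermi--Walker transported \cite{Buch,AOS,EFT}.

The correction to this rule is small. A mean field requires the string to bend or
turn, at a rate $\omega$ say, and is then of order $\sqrt\kappa\,\omega$. In a
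time $R$ it rotates the spin by an angle of order $\epsilon\,\omega R$. Typical
fluctuations have $\omega R\sim\epsilon$, so the angle is $O(\epsilon^2)$.

Each history therefore has its spinless weight, multiplied by the transport
matrix along the quark line. This is the usual spin factor \cite{Pol}. With
Hermitian Dirac matrices and the unit tangent $u$, the transport is defined by
\[
\Pi\psi=\psi,\qquad \Pi\,d\psi=0,\qquad \Pi=\tfrac12(1+\gamma\cdot u).
\]
We write $u_4=\cos\xi\cos\theta$ and $u_3=\cos\xi\sin\theta$. The transverse part
of $u$ is $\bm w=d\vX/ds=\hat{\bm w}\sin\xi$, where $s$ is the arc length. Put
\[
\psi=U_\theta U_w\chi,\qquad
U_\theta=e^{\theta\gamma_3\gamma_4/2},\qquad
U_w=e^{\xi(\bm\gamma\cdot\hat{\bm w})\gamma_4/2}.
\]
The matrix $U=U_\theta U_w$ rotates $\gamma_4$ into $\gamma\cdot u$. Hence
$\gamma_4\chi=\chi$, and $\chi$ is the two-component rest-frame spinor. We have
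\[
U^{-1}dU=\tfrac12\gamma_3(\gamma_4\cos\xi-\bm\gamma\cdot\bm w)\,d\theta
+U_w^{-1}dU_w .
\]
Only the terms that commute with $\gamma_4$ survive the projection. On $\chi$ we
may use $\gamma_i\gamma_j=\delta_{ij}+i\epsilon_{ijk}\sigma_k$, and we obtain the
exact equation
\begin{equation}
d\chi=i\Big[\tfrac12(\ve\times\bm w)\,d\theta
-\sin^2\tfrac\xi2\;\hat{\bm w}\times d\hat{\bm w}\Big]\cdot\vs\;\chi .
\label{transport}
\end{equation}

On the classical path (\ref{circle}), $\bm w=0$ and $\theta=-\phi$, so $\chi$ is
constant. The frames at the two turning points differ by
$U_\pi=\gamma_3\gamma_4$. Between a quark spinor and an antiquark spinor this
gives the matrix $\sigma_3$, where the unit matrix would represent the singlet.
To lowest order the pair is thus in the triplet state
\begin{equation}
|T\rangle=\tfrac1{\sqrt2}\big(|\!\uparrow\downarrow\rangle
+|\!\downarrow\uparrow\rangle\big),\qquad
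\vs^{q}_\perp|T\rangle=\vs^{\bar q}_\perp|T\rangle ,
\label{T}
\end{equation}
with the spins quantized along $\ve$. The same state occurs in the Schwinger
mechanism \cite{AC}.

Now we include the fluctuations. They have $\bm w=O(\epsilon)$ and
$d\theta/ds=-a\,[1+O(\epsilon)]$. The second relation holds on the real-time
branches as well as on the half circle, since $\theta=-\phi$ and $s=R\phi$ along
the whole classical contour. The last term in Eq.~(\ref{transport}) is
$O(\epsilon^2)$, and the first becomes
\[
d\chi=\tfrac{i}{2}\,a\,(\ve\times\vs)\cdot d\vX\;\chi .
\]
Path ordering first matters at order $\epsilon^2$. At first order, the spin
factor is thus the integral of a total derivative. It depends only on the final
positions $\vX_q$ and $\vX_{\bar q}$ of the two ends, and can be taken outside the
sum over histories. If $|\Psi_0\rangle$ is the outgoing state for spinless
quarks, the outgoing state with spin is
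\begin{equation}
|\Psi\rangle=\Big[1+\frac{i\kappa}{2m}\,(\ve\times\vs^q)\cdot\Delta\vX
+O(\epsilon^2)\Big]|\Psi_0\rangle\otimes|T\rangle,
\qquad \Delta\vX=\vX_q-\vX_{\bar q}.
\label{state}
\end{equation}
We did not need to know $|\Psi_0\rangle$. It includes the recoil and the
zero-point motion of the string. For several well separated breaks,
Eq.~(\ref{state}) holds with one such term and one state $|T\rangle$ for each
break.

\subsection{Polarization of the created quark and antiquark}

Let $\bm K$ be the total transverse momentum operator of the piece that ends on
the quark. It is conserved after the break, and it translates $\vX_q$ but not
$\vX_{\bar q}$. Hence $[f(\bm K),\Delta\vX]=-i\nabla f(\bm K)$ for any function
$f$. In the normalized spinless state we define
\[
W(\vk)=\langle\delta^2(\bm K-\vk)\rangle,\qquad
\bm Z(\vk)=\frac{\langle\delta^2(\bm K-\vk)\,\Delta\vX\rangle}{W(\vk)} .
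\]
The commutator gives $\bm Z-\bm Z^*=i\nabla W/W$. Rotation and reflection
symmetry give $\bm Z=\zeta(k^2)\,\vk$. Therefore
\begin{equation}
{\rm Im}\,\bm Z=\tfrac12\nabla\ln W,\qquad
{\rm Im}\,\zeta=\frac{d\ln W}{dk^2}.
\label{ImZ}
\end{equation}
We insert $\delta^2(\bm K-\vk)$ in the density matrix of Eq.~(\ref{state}) and
trace over the string. To first order, the spin density matrix of the pair at
fixed $\vk$ is that of the state
\begin{equation}
\Big[1+\tfrac i2\,a\,(\ve\times\vs^q)\cdot\bm Z(\vk)\Big]|T\rangle .
\label{pair}
\end{equation}
Tracing over the antiquark leaves
$\tfrac12[1-a(\ve\times\vs)\cdot{\rm Im}\,\bm Z]$. Together with
Eq.~(\ref{ImZ}), this is Eq.~(\ref{main}). By Eq.~(\ref{T}) the antiquark has the
same polarization.

The result does not depend on the choice of rest frames or on the time at which
the spin is read. Either change adds to $\Delta\vX$ a Hermitian operator that
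commutes with $\bm K$, and this alters only ${\rm Re}\,\bm Z$. We now list the
consequences.

(A) Integration of Eq.~(\ref{main}) by parts removes $W$. If the quark spin is
found along the unit vector $\bm n$, the mean momentum is $\langle\vk\rangle_{\bm n}$
below. The second relation is an average over all breaks:
\begin{equation}
\langle\vk\rangle_{\bm n}=\frac{\kappa}{2m}\,\ve\times\bm n,\qquad
\big\langle\vP\cdot(\vk\times\ve)\big\rangle=\frac{\kappa}{m}.
\label{sumrule}
\end{equation}

(B) The operator in Eq.~(\ref{state}) gives the two ends the momenta
$\pm\tfrac12a\,\ve\times\vs$. They emerge a distance $2R$ apart, so these momenta
carry the orbital angular momentum
\[
2R\,\ve\times\big(\tfrac12a\,\ve\times\vs\big)=-\vs_\perp
=-\tfrac12(\vs^q+\vs^{\bar q})_\perp .
\]
This is minus the transverse spin of the pair. The compensation assumed in
\cite{AGI} thus holds for the spin-dependent part of the momentum.

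(C) In the convention of \cite{KAM,Tune}, $\ve=-\vz$. Since
$\sigma_z\,\vs\cdot\vk=i\vs\cdot(\vz\times\vk)$, the bracket in Eq.~(\ref{pair})
is proportional to $\mu+\sigma_z\,\vs\cdot\vk$ with $1/\mu=a\zeta/2$. Thus
\begin{equation}
\frac{{\rm Im}\,\mu}{|\mu|^2}=-\frac{\kappa}{2m}\frac{d\ln W}{dk^2}
=\frac{\kappa}{2m\langle k^2\rangle},
\label{mu}
\end{equation}
where the last form is for a Gaussian $W$. The sign is the one that the model
needs to describe the data. Equation~(\ref{mu}) also predicts a dependence on
flavor, which the model does not have. The real part of $1/\mu$ involves
${\rm Re}\,\bm Z$ and is not fixed by this argument.

(D) Fermi--Walker transport of spin $j$ is the symmetric product of $2j$ copies
of Eq.~(\ref{transport}). For ends of spin $j$ transported in this way, we replace
$\vs/2$ by $\bm J$ and obtain
\[
\langle\bm J\rangle_{\vk}=\tfrac13\,j(j+1)\,a\,\ve\times\nabla\ln W .
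\]
For $j=1$ this has the sign assumed for diquarks in the $^5D_0$ mechanism of
\cite{KA}.

\subsection{Polarization at large transverse momenta}

Equation~(\ref{main}) applies to typical momenta, $k\sim\sqrt\kappa$. We now
keep all orders in the transverse velocity, at leading order in $\epsilon$. Take a
string of length $\ell\gg R$ whose far ends slide freely on two planes
perpendicular to $\ve$. Let it break in the middle, and take $\vk$ along axis 1.

The distribution $W$ is the Fourier transform of
$\langle e^{i\bm b\cdot\bm K}\rangle$. This operator translates one piece by
$\bm b$. Its expectation value is therefore a sum over worldsheets on which $\vX$
increases by $\bm b$ around the hole. As usual, we take the saddle point that is
continuously connected to the circular one. Near the hole it is a helicoid,
\[
(x_4,x_3,x_1)=(r\sin\phi,\;r\cos\phi,\;h\phi),\qquad r\ge r_0,\qquad h=b/2\pi .
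\]
Helicoids were used for string breaking at nonzero impact parameter in
\cite{JP}.

The helicoid is a minimal surface. The curvature of its helical edge is radial,
so the only remaining equation of motion is stationarity in $r_0$. Far from the
hole the equation for $x_1$ is linear. Its solution with free boundary conditions
on the strip is
\[
x_1=h\,{\rm Re}\Big[-i\ln\tan\frac{\pi(x_3+ix_4)}{2\ell}\Big].
\]
Outside a radius $r_1$ with $R\ll r_1\ll\ell$, this solution adds the action
$\pi\kappa h^2\ln(L/r_1)$, where $L=2\ell/\pi$. A helicoid cut off at $r=L$ adds
the same amount. Up to terms that vanish for $R/\ell\to0$, the action relative to
the unbroken string is then
\[
S=2\pi m\rho+2\pi\kappa\int_{r_0}^{L}\!dr\sqrt{r^2+h^2}-\pi\kappa L^2,
\qquad \rho=\sqrt{r_0^2+h^2}.
\]
Stationarity of $S+ibk$ in $r_0$ and $b$ gives
\[
\rho^2=R\,r_0,\qquad
-ik=\frac{mh}{\rho}+\kappa h\ln\frac{2L}{r_0+\rho}.
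\]
So $h$ is imaginary, and the continuation to real time is real. Put
$h/\rho=-ip/m$ and $\gamma=\sqrt{1+p^2/m^2}$. Then $p$ is the transverse momentum
of the emerging quark itself, and the solution is
\begin{equation}
\rho=\gamma R,\qquad r_0=\gamma^2R,\qquad h=-\frac{i\gamma p}{\kappa},\qquad
k=p\Big[1+\gamma\ln\frac{2L}{R\gamma(1+\gamma)}\Big].
\label{kp}
\end{equation}
The logarithm is the momentum carried by the string. A study of the spinless
spectrum is announced in \cite{CM}; we need only the path.

The spin factor is of order one, while the action is of order $\epsilon^{-2}$.
At leading order we therefore evaluate it on this path. On the helix, $\bm w$ is
constant and points along axis 1, with $w_1=h/\rho=-ip/m$. On the Euclidean half
turn, $\theta$ changes by $-\pi$. Equation~(\ref{transport}) then integrates
exactly, and the pair emerges in the state
\[
\exp\Big(-\frac{\pi p}{2m}\,\sigma_2^q\Big)|T\rangle .
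\]
On the real-time branches $d\theta$ is imaginary. They add only unitary rotations
about axis 2, which conserve $\sigma_2$. The two values $\sigma_2=\pm1$ thus have
the weights $e^{\mp\pi p/m}$, and
\begin{equation}
\vP^q=\vP^{\bar q}=\tanh\Big(\frac{\pi p}{m}\Big)\;\hat{\vk}\times\ve .
\label{tanh}
\end{equation}
The length of the string has dropped out. The chromomagnetic coupling, now with
$\omega R\sim p/m$, corrects the argument by a relative amount $O(\epsilon)$.

As a check, the saddle point gives $d\ln W/dk=-2\pi ih=-2\pi\gamma p/\kappa$.
For $p\ll m$, Eq.~(\ref{main}) then yields $P=\pi p/m$, in agreement with
Eq.~(\ref{tanh}).

Equation~(\ref{tanh}) replaces the Lund ansatz $P={\cal L}/(1+{\cal L})$, where
${\cal L}=2p\sqrt{m^2+p^2}/\kappa$ \cite{AGI,AC}. The two have different mass
dependence. At small $p$, the slope of the ansatz is $2m/\kappa$ and grows with
$m$. The calculated slope is $\pi/m$, so the spin of a very heavy quark decouples.
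The slopes agree at $m=\sqrt{\pi\kappa/2}$. For $\kappa=0.18$~GeV$^2$ this is
$0.53$~GeV, close to the constituent mass of the strange quark.

\subsection{Comparison with pair creation in an electric field}

It remains to explain the null result of \cite{AC}. Consider a Dirac particle
with gyromagnetic ratio $g$, in a uniform electric field that exerts the force
$\kappa\ve$. Pair creation with an anomalous moment is a known problem
\cite{Kru}, and we need only a short calculation. Here $k$ is the momentum of the
particle along axis 1, and
\[
H=\alpha_3(p_3+\kappa t)+\alpha_1k+\beta m
+\Big(\frac g2-1\Big)\frac a2\;i\beta\alpha_3 .
\]
The operator $\beta\Sigma_2$ commutes with $H$. Its eigenvalue $\nu=\pm1$ is twice
the spin along axis 2. Since $i\beta\alpha_3=-\alpha_1\,\beta\Sigma_2$, in each
sector
\[
H=\alpha_3(p_3+\kappa t)+\beta m+\alpha_1\Big[k+\nu\Big(1-\frac g2\Big)\frac a2\Big].
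\]
The three matrices anticommute, so this is a Landau--Zener problem. The exact
number of pairs per mode and the resulting polarization are
\begin{equation}
n_\nu=\exp\Big\{-\frac\pi\kappa\Big(m^2+\Big[k+\nu\Big(1-\frac g2\Big)\frac a2\Big]^2\Big)\Big\},
\qquad
\vP=\tanh\Big[\Big(1-\frac g2\Big)\frac{\pi k}{m}\Big]\,\hat{\vk}\times\ve .
\label{dirac}
\end{equation}

For $g=2$ we recover the zero of \cite{AC}. A particle that moves across an
electric field sees a magnetic field in its rest frame, and at $g=2$ the effect of
this field cancels that of Thomas precession. The end of a string sees no such
field, which corresponds to $g=0$. Equation~(\ref{dirac}) then gives the shift
$\kappa/2m$ and the polarization (\ref{tanh}), with $p=k$ because no string
recoils. This confirms the sign and the coefficient without using a path
integral.

\section{Polarization of hadrons in high energy fragmentation processes}

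To pass from string pieces to hadrons we need a model, and we use assumptions of
the kind made in \cite{Liang,XLL}.

(a) The initial quark $q_0$ moves along $\vz$ and keeps its polarization $\vS$.
Its own precession is neglected, which is justified if it is much heavier than
the created quarks.

(b) A hadron has the transverse momentum $\vp$ of its string piece.

(c) The species of the hadron depends on the spins of the two ends and not on
their transverse motion. Pseudoscalar and vector mesons are the singlet and
triplet projections, with an arbitrary relative weight. A hyperon $H$ takes the
fraction $t^F_{H,f}$ of the polarization of its quark of flavor $f$, as defined in
\cite{Liang}.

The formulas below follow from these assumptions and Eq.~(\ref{state}), to first
order in $\epsilon$.

\subsection{Transverse polarization of hyperons that contain a created quark}

Consider a directly produced $\Lambda$ in an unpolarized jet, formed from a
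spinless $ud$ diquark and a created $s$ quark. The diquark end has no spin factor.
Applying Eq.~(\ref{main}) to the piece that becomes the $\Lambda$, we get
\begin{equation}
\vP_\Lambda(\vp)=t^F_{\Lambda,s}\,\frac{\kappa}{2m_s}\,
\ve\times\nabla_{\vp}\ln W_\Lambda(\vp),
\label{Lambda}
\end{equation}
where $W_\Lambda$ is the unpolarized spectrum of these hyperons. Their
polarization is thus fixed by the slope of their own spectrum. It averages to zero
over the azimuth, but it does not vanish at fixed $\vp$. It should then be
included for the hyperons of this type in group (c) of \cite{Liang}.

If the diquark leads the jet, then $\ve=\vz$. A Gaussian spectrum gives
\[
\vP_\Lambda=-t^F_{\Lambda,s}\,\frac{\kappa}{m_s\langle p^2\rangle}\;\vz\times\vp ,
\]
which has the sign observed in $pp$ collisions. In a quark jet, $\ve=-\vz$ for the
$\Lambda$ and $\ve=\vz$ for the $\bar\Lambda$. The two polarizations are then
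opposite, with the signs found by simulation in \cite{KA}. A comparison with data
must also include the other sources of $\Lambda$ and the decays of heavier
hyperons, as in \cite{Liang}.

\subsection{Spin alignment of the leading vector meson}

The antiquark that joins $q_0$ is pulled along $\vz$. Its polarization is
$\bar{\vP}=\tfrac12a\,\vz\times\nabla\ln W(\vp)$. This vector is transverse and does
not depend on $\vS$. String breaking therefore gives $\alpha=0$ at this order.
Projecting the two spins on the triplet, and quantizing along $\vz$, we find
\begin{equation}
\rho_{00}=\frac{1+\vS_\perp\cdot\bar{\vP}_\perp-S_z\bar P_z}{3+\vS\cdot\bar{\vP}}
=\frac13+\frac{\kappa}{9m}\,\vS\cdot\big(\vz\times\nabla\ln W\big)+O(\epsilon^2).
\label{align}
\end{equation}
The azimuthal average is $1/3$. In this picture the alignment seen at LEP must
come from the formation of the meson, that is, from a violation of assumption (c).
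An example is the unequal longitudinal and transverse couplings of \cite{KAM}.
This agrees with the general result that the alignment in collinear
fragmentation is independent of the quark polarization \cite{WSL}.

\section{Azimuthal asymmetry of mesons from a transversely polarized quark}

We number the breaks from the $q_0$ end. Break $i$ creates $q_i\bar q_i$, with
$a_i=\kappa/m_i$, and each $q_i$ is pulled along $-\vz$. The meson of rank $r$ is
$q_{r-1}\bar q_r$. We fix which of the first $r$ mesons are pseudoscalar and which
are vector.

We first need the spins at lowest order. Let $q_{i-1}$ have the density matrix
$\varrho$, and let the next pair be in the state $|T\rangle$. Projecting
$q_{i-1}\bar q_i$ on the singlet leaves $q_i$ in the unnormalized state
$\tfrac14\sigma_z\varrho\,\sigma_z$. The triplet leaves the remainder,
$\tfrac12-\tfrac14\sigma_z\varrho\,\sigma_z$. The polarization of $q_i$ therefore
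obeys
\[
\vS_{i\perp}=c_i\,\vS_{i-1,\perp},\qquad
c_i=\begin{cases}-1&\text{for a pseudoscalar meson},\\
\ \ \tfrac13&\text{for a vector meson},\end{cases}
\]
as in \cite{Cz,KAM}. The two traces, $1/4$ and $3/4$, do not depend on $\varrho$.
So the projections for later mesons act on $q_i$ as a multiple of the identity.

Let $M$ be the product of the projectors, and put $\bm A_i=-\vz\times\vs^{q_i}$.
The last remark implies
\[
\langle M\bm A_i\rangle=\langle\bm A_iM\rangle=\langle M\rangle\,\vS_i\times\vz .
\]
Let $\bm K_j$ be the total transverse momentum of all pieces beyond break $j$. It
translates both ends of each later break and neither end of each earlier one, so
$[K_j^m,\Delta X_i^n]=-i\delta_{ij}\delta^{mn}$. In the spinless state,
$\langle\bm K_j\rangle=\langle\Delta\vX_i\rangle=0$. Equation~(\ref{state}) then
gives
\[
\frac{\langle\Psi|M K^m_j|\Psi\rangle}{\langle\Psi|M|\Psi\rangle}
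=\sum_i\frac{ia_i}{2}\,(\vS_i\times\vz)^n\,\big\langle[K_j^m,\Delta X_i^n]\big\rangle
=\frac{a_j}{2}\,(\vS_j\times\vz)^m .
\]
The meson of rank $r$ has the momentum $\bm K_{r-1}-\bm K_r$, with $\bm K_0=0$.
Setting $a_0=0$, we obtain
\begin{equation}
\langle\vp_r\rangle=\tfrac12\,c_1\cdots c_{r-1}\,(a_{r-1}-c_ra_r)\;\vS\times\vz .
\label{collins}
\end{equation}
This does not depend on the shape of the unpolarized spectrum, or on
correlations between the transverse momenta at different breaks.

The Collins function is defined by
\[
dN=\Big[D_1+H_1^\perp\,\frac{(\vz\times\vp)\cdot\vS}{zM_h}\Big]dz\,d^2p .
\]
For a pseudoscalar meson of first rank, Eq.~(\ref{collins}) is the sum rule
\begin{equation}
\int dz\,d^2p\;\frac{p^2}{2zM_h}\,H_1^\perp
=\frac{\kappa}{2m_1}\int dz\,d^2p\;D_1 .
\label{collinssum}
\end{equation}
A vector meson of first rank has $-1/3$ of this shift. For equal masses, a second
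pseudoscalar meson following a first one has twice the shift, in the opposite
direction. The alternation of sign and the factor $-1/3$ are known from
\cite{ACY,Cz}. The new results are the absolute size and its dependence on the
mass of the created quark. They make quantitative the statement of \cite{Liang}
that string fragmentation implies an azimuthal asymmetry.

Finally, we stress the limits of the calculation. It is controlled only for
$\epsilon\ll1$. With $\kappa=0.18$~GeV$^2$ and $m_s=0.5$~GeV, the shift is
$\kappa/2m_s=0.18$~GeV and $\epsilon\approx0.85$. For $u$ and $d$ quarks of mass
$0.33$~GeV, $\epsilon\approx1.3$. The physical values are therefore estimates, and
large corrections must be expected for $u$ and $d$. We have not determined the
longitudinal spin correlations contained in ${\rm Re}\,\bm Z$, and we have made no
fit to data. The most direct test would be Eq.~(\ref{Lambda}), which relates the
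polarization of directly produced $\Lambda$ hyperons to their transverse momentum
spectrum.

\end{document}
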